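\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,text={138mm,222mm},centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\sm{\smallsetminus}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{A short proof of disc embedding for Casson towers of height four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cha and Powell that the attaching circle of a distorted Casson tower of height~4 bounds a flat disc in the tower. Beyond elementary moves on immersed surfaces, the only ingredient is Freedman's theorem that Casson handles are topologically standard. Grope height raising, good groups and capped towers are not needed. Instead, a single family of capped surfaces supplies the dual spheres for every stage of a Casson handle. The same construction recovers the theorem of Cha and Powell on embedded towers of height~3.
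\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof that four stages of a Casson tower are enough to produce a flat disc.

Faced with the failure of the Whitney trick in dimension four, A.~Casson stacked layers of immersed discs, each layer killing the double point loops of the one below~\cite{Casson}. Finitely many layers form a \emph{Casson tower}, and infinitely many form a \emph{Casson handle}. M.~Freedman proved that every Casson handle is homeomorphic to an open 2-handle, and that a tower of height~6 already contains a Casson handle~\cite{Freedman}. Gompf and Singh lowered 6 to~5~\cite{GS}. Cha and Powell then found a flat disc in every tower of height~4, even when certain extra plumbings are allowed~\cite{CP}. Eli has since adapted their method to banded towers~\cite{Eli}.

\subsection{Casson towers of height four and three}

Call a framed link in the boundary of a 4-manifold $M$ \emph{slice in $M$} if its framed tubular neighbourhood is the attaching region of a disjoint union of topologically embedded 2-handles in~$M$.

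\subsubsection*{Height four}

In a \emph{distorted} tower, the top stage may run through every stage except the first; see Definition~\ref{def:tower}. Our main purpose is to reprove the following.

\begin{theoremalpha}[{\cite[Theorem~A]{CP}}]\label{thm:A}
If $T$ is a distorted Casson tower of height~$4$, then its framed attaching circle $C(T)$ is slice in~$T$.
\end{theoremalpha}

\subsubsection*{Height three}

A.~Ray constructed a surface $\Sigma(T)$ spanning $C(T)$ in the first stage of any tower $T$~\cite{Ray}; we recall it in Lemma~\ref{lem:ray}. A small variation of our argument proves the next result. Good groups are defined in Section~\ref{sec:three}.

\begin{theoremalpha}[{\cite[Theorem~B]{CP}}]\label{thm:B}
Let $T_1,\dots,T_m$ be disjoint Casson towers of height~$3$ in a $4$-manifold $M$, with attaching regions in $\partial M$, and put $\Sigma=\bigsqcup_k\Sigma(T_k)$. If $\pi_1(T_k\sm\Sigma(T_k))$ has good image in $\pi_1(M\sm\Sigma)$ for every $k$, then the framed link $\bigsqcup_k C(T_k)$ is slice in~$M$.
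\end{theoremalpha}

We do not treat the separate result of \cite{CP} on towers of height~2.

\subsubsection*{The proofs and earlier work}

To prove Theorem~\ref{thm:A}, Cha and Powell extend $\Sigma(T)$ to a capped grope of height~2 and compute that a certain fundamental group has infinite cyclic image. They then separate the caps, raise the height to~6, invoke the theorem that $\Z$ is good, and build a capped tower, to which they apply \cite[Chapters~3 and~4]{FQ}.

We start from the same surface, but attach Casson handles directly to one half of a symplectic basis. The other half bounds capped surfaces, which we hold in reserve as a source of dual spheres. Two observations make this work. First, each dual sphere consists of an annulus going round $\Sigma(T)$ and two discs, and these discs can be chosen disjoint. Then no double point loop of the sphere links $\Sigma(T)$, so the infinite cyclic group never appears. Second, the null homotopies for each new stage can be chosen to miss the capped surfaces. The same capped surfaces therefore serve for all stages, and no height is used up.

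The individual moves are old. Tubing into a dual sphere is due to Norman~\cite{Norman}. Removing the intersections of a top stage by means of disjoint dual spheres is an idea from the reimbedding theorems of \cite{Freedman,GS} and from tower height raising \cite[Section~3.5]{FQ}. The production of many disjoint dual spheres from one capped surface comes from the work of Quinn, Edwards and Freedman--Quinn \cite{Quinn,Edwards,FQ}, and is also central to~\cite{PRT}. Our contribution is to arrange these moves according to the two observations above. The only deep result quoted is Freedman's Theorem~\ref{thm:freedman}. We use no reimbedding theorem, apart from the one inside his proof of that result.

\subsubsection*{Organisation of the paper}

Section~\ref{sec:prelim} recalls the definitions and four standard moves. Section~\ref{sec:handles} builds Casson handles from capped surfaces. Section~\ref{sec:towers} finds the capped surfaces in a Casson tower and deduces Theorems~\ref{thm:A} and~\ref{thm:B}.

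\section{Preliminary definitions}\label{sec:prelim}

Manifolds are smooth and oriented.\footnote{A topological $M$ in Theorem~\ref{thm:B} can be smoothed, extending the structure on the towers, after deleting a point from each component of their complement \cite[Section~8.2]{FQ}. This changes no fundamental group, and we never use compactness of~$M$.} Surfaces, including discs and spheres, are compact and generically immersed unless we call them embedded. A surface $F$ which is closed or has framed boundary has a normal Euler number $e(F)$ and a homological self-intersection number
\[
F\cdot F=e(F)+2\,(\text{signed number of double points of }F).
\]
We call $F$ \emph{framed} if $e(F)=0$. If $F\cdot F=0$, then $F$ can be made framed by adding local kinks. A simple closed curve on a surface is framed by its push-off in that surface. A subset of $N$ is \emph{$\pi_1$-null in $N$} if every loop in it is null-homotopic in~$N$.

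\begin{definition}[\cite{Casson,CP}]\label{def:tower}
A \emph{plumbed handle} $P$ is a regular neighbourhood of an immersed disc, its \emph{core}. The boundary $C$ of the core is the \emph{attaching circle}, framed so that the core has self-intersection number zero. In the standard Kirby diagram of $P$, the circle $C$ is round and zero-framed, and each double point contributes a dotted untwisted Whitehead double of a meridian of~$C$. Under any identification of $P$ and its core with this model, the zero-framed meridians of the dotted circles are called \emph{tips}. They generate $\pi_1(P)$. Disjoint \emph{standard annuli} join the tips to the \emph{double point loops} on the core. These loops are the images of disjoint arcs in the interior of the source disc, each joining the two preimages of a double point.

A \emph{Casson tower} of height~1 is a plumbed handle. A tower of height $n+1$ is obtained from one of height $n$ by attaching a plumbed handle to each tip of the $n$th stage, matching the framings. Extend the core of each handle above the first stage by the standard annulus beneath it. These discs and the first core form the \emph{spine}, of which the tower is a regular neighbourhood. A \emph{Casson handle} is the union of infinitely many stages, with all boundary deleted except the open attaching region of the first.

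A \emph{distorted} tower is obtained from a Casson tower by finitely many further plumbings, each between a top stage handle and a handle of stage at least two.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.1]{Freedman}}]\label{thm:freedman}
Every Casson handle is homeomorphic to $D^2\times\R^2$, by a homeomorphism taking its framed attaching region to $S^1\times\R^2$.
\end{theorem}

\begin{definition}[\cite{FQ}]
A \emph{framed capped surface} $A^c$ consists of a connected, embedded, framed surface $A$ with one boundary circle, the \emph{body}, and framed discs attached along a symplectic basis of curves, the \emph{caps}. Dual caps leave $A$ in opposite normal directions. The interiors of the caps miss $A$, but may meet themselves and one another.
\end{definition}

The framings allow us to take any number of parallel copies of $A^c$. Distinct copies meet only in the interiors of their caps. We also use the following four moves.

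\subsubsection*{Boundary twisting \cite[Section~1.3]{FQ}}
Let a disc $\Delta$ be attached along its boundary to a surface $D$. Turning the collar of $\Delta$ once around $D$, over a short boundary arc, changes $e(\Delta)$ by $\pm1$ as we choose. It creates one interior intersection with~$D$.

\subsubsection*{Pushing down \cite[Section~2.5]{FQ}}
Let $D'$ be attached along its boundary to $D$, and let $Z$ meet $D'$ at a point. Here $Z$ may be another sheet of~$D'$. A finger move of $Z$ along an arc in $D'$, and across $\partial D'$, trades the point for two points of $Z\cap D$. It does not change $e(Z)$.

\subsubsection*{Tubing \cite{Norman}}
Let $Z$ and a closed surface $S$ meet $D$ at points $p$ and~$q$. Join $Z$ to $S$ by the normal circle bundle of $D$ over an arc from $p$ to~$q$. This removes both intersections, and adds $e(S)$ to~$e(Z)$.

\smallskip
Pushing down and tubing create no other intersections, provided the arcs avoid all other intersection points and all curves along which higher stages are attached. Such arcs always exist below, because neither the double point arcs in a disc nor a symplectic basis in a surface separates it.

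\subsubsection*{Contraction and pushing off \cite[Section~2.3]{FQ}}
Surger the body of a framed capped surface along both caps of each dual pair, and fill in the square where the two surgery annuli overlap. The result is a disc, the \emph{contraction}. It lies arbitrarily near the capped surface, is homologous to the body, and agrees with the body near its boundary. Surfaces which meet the capped surface only in the interiors of caps can be \emph{pushed off} the contraction, by finger moves along the caps and across the squares. These moves are supported near the caps, and create intersections only among the surfaces being pushed.

\section{Obtaining Casson handles from framed capped surfaces}\label{sec:handles}

Throughout this section, $\Sigma$ is a properly embedded framed surface in a 4-manifold $M$, and each component of $\Sigma$ has one boundary circle. Fix a symplectic basis of curves $\alpha_i,\beta_i$ and a tubular neighbourhood $\Sigma\times D^2$, and let $N$ be the exterior. With $S^1=\R/2\pi\Z$, we have framed curves
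\[
a_i=\alpha_i\times\{0\},\qquad b_i=\beta_i\times\{\pi\}\qquad\text{in }\Sigma\times S^1\subset\partial N.
\]

\begin{definition}
A \emph{separated system} $(A^c,B)$ consists of a disjoint union $A^c=\bigsqcup A_i^c$ of framed capped surfaces in $N$ with $\partial A_i=a_i$, and a union $B=\bigcup B_i$ of framed discs in $N\sm A^c$ with $\partial B_i=b_i$. The discs $B_i$ may meet one another.
\end{definition}

\begin{theorem}\label{thm:criterion}
Suppose there is a separated system in which each $A_i^c$ is $\pi_1$-null in~$N$. Then $N$ contains disjoint Casson handles attached along the framed curves $b_i$, and $\partial\Sigma$ is slice in~$M$.
\end{theorem}

We need three lemmas, none of which uses the $\pi_1$-null hypothesis. The first is the standard sequential contraction argument.

\begin{lemma}[Disjoint copies]\label{lem:copies}
Take a framed capped surface $F^c$ and finitely many parallel copies of it. Within any neighbourhood of their union, we can replace the copies by their contractions, after moving caps, so that the resulting discs are disjoint from one another and from a framed capped surface with body~$F$.
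\end{lemma}

\begin{proof}
Contract the first copy, and push the caps of $F^c$ and of the other copies off the contraction. The pushing takes place near the caps of the first copy, so all remaining caps still miss all remaining bodies. Repeat with the next copy, in a neighbourhood which misses the discs already made. Continue until only $F^c$ is left.
\end{proof}

\begin{lemma}[Dual spheres]\label{lem:spheres}
Let $(A^c,B)$ be a separated system and let $r\ge1$. Let $L$ be a finite $2$-complex in $N\sm A^c$ which, near $\partial N$, is a collar on $\bigcup b_i$. Let the $U_i$ be disjoint neighbourhoods of the $A_i^c$ which miss~$L$. After changing the caps of each $A_i^c$ within $U_i$, there are pairwise disjoint spheres $S_{ij}$, $1\le j\le r$, in $N\sm A^c$ such that:
\begin{enumerate}
\item $S_{ij}$ meets $L$ in exactly one point, which is transverse and lies in the collar on~$b_i$;
\item $S_{ij}\cdot S_{ij}=0$;
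\item each double point of $S_{ij}$ has a double point loop contained in~$U_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a collar $\Sigma\times S^1\times[0,\delta]$ in $N$ in which $L$ and $A^c$ are products. Since $A_i$ is framed, for small $\epsilon$ there are $2r$ parallel copies of $A_i^c$ in $U_i$ which meet the collar in the products on $\alpha_i\times\{\pm j\epsilon\}$, $1\le j\le r$. We may assume that $r\epsilon<\min(\delta,\pi)$. Lemma~\ref{lem:copies} converts these copies to disjoint discs $D_{ij}^\pm\subset U_i$, missing the new $A_i^c$, without changing them in the collar. Let $S_{ij}$ be the union of the annulus
\[
\alpha_i\times[\,j\epsilon,\,2\pi-j\epsilon\,]\times\{j\epsilon\}
\]
with the parts of $D_{ij}^+$ and $D_{ij}^-$ beyond depth~$j\epsilon$.

Deeper annuli leave wider gaps around the angle $0$, so the spheres miss one another and~$A^c$. The only point of $S_{ij}\cap L$ is $(\alpha_i\cap\beta_i,\pi,j\epsilon)$, which gives~(1). The sphere is homologous to the torus $\alpha_i\times S^1\subset\partial N$, which gives~(2). Since $D_{ij}^+$ and $D_{ij}^-$ are disjoint, both sheets at any double point of $S_{ij}$ belong to the same one of these discs. This gives~(3).
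\end{proof}

\begin{lemma}[Avoiding the capped surfaces]\label{lem:avoid}
Let $(A^c,B)$ be a separated system. A loop in $N\sm A^c$ which is null-homotopic in $N$ is null-homotopic in $N\sm A^c$.
\end{lemma}

\begin{proof}
Make a null homotopy transverse to $A^c$, and push its intersections with the caps down to the bodies. It now suffices to show that a meridian of $A_i$ is null-homotopic in $N\sm A^c$. The torus $\beta_i\times S^1$ meets $A^c$ in a single point, lying on~$a_i$. Puncturing the torus there exhibits the meridian as the commutator of $b_i$ and a circle fibre. But $b_i$ bounds the disc $B_i$ in $N\sm A^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Fix disjoint regular neighbourhoods of the $A_i^c$ which miss~$B$. They are $\pi_1$-null in~$N$. Whenever we apply Lemma~\ref{lem:spheres}, we take the $U_i$ inside them. Thus $(A^c,B)$ remains a separated system as the caps change, and all double point loops of the spheres are null-homotopic in~$N$.

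We construct $H_1\subset H_2\subset\cdots$, where $H_n$ is a disjoint union of Casson towers of height $n$ attached along the $b_i$, and consists of the first $n$ stages of $H_{n+1}$. The inductive hypothesis is:
\begin{itemize}
\item[$(*)$] $H_n$ misses the current $A^c$, and each of its top stage handles is $\pi_1$-null in~$N$.
\end{itemize}
Step~1 starts the induction and Steps~2--4 pass from $n$ to $n+1$.

\begin{step}
\emph{Construct $H_1$.}
\end{step}

Apply Lemma~\ref{lem:spheres} to $L=B$, with $r$ at least the number of double points of~$B$. At each double point choose one sheet, lying on $B_i$ say, and tube the other sheet into some~$S_{ij}$. Use a different sphere each time, and disjoint arcs. The resulting discs are pairwise disjoint, and their only double points are those of the spheres. Hence each disc is $\pi_1$-null in~$N$. Since we began with framed discs, the self-intersection number of each new disc is the sum of the numbers $S_{ij}\cdot S_{ij}$ over the spheres added to it, which is zero. So a thin regular neighbourhood $H_1$ of the discs is attached with the correct framings, and satisfies~$(*)$.

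\begin{step}
\emph{Given $H_n$, attach framed discs in $N\sm A^c$ to its top stage double point loops.}
\end{step}

By $(*)$ and Lemma~\ref{lem:avoid}, each top stage tip bounds a disc in $N\sm A^c$. Add the standard annulus to each disc and call the union~$\Delta$. We measure Euler numbers using the framings of the tips. The interior of $\Delta$ may meet itself and the spine $K$ of~$H_n$, and we put these intersections in general position.

Boundary twist each disc about the core beneath it until its Euler number is zero. We check that the twisted collars are still standard annuli. In the source of the core, take a thin annular region encircling one preimage of the relevant double point, just outside the plumbing. Exactly one double point arc crosses this region, and does so once. Rotate the normal discs of the core through an angle which increases from $0$ to $\pm2\pi$ across the region. This is a diffeomorphism of the plumbed handle which fixes the core, the attaching region and the other standard annuli. It carries the old collar to the twisted one, and preserves the direction tangent to the core against which a boundary twist is measured. So the twisted collar leads to a new choice of framed tip, with respect to which the Euler number has changed by~$\pm1$.

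\begin{step}
\emph{Make the discs disjointly embedded, with interiors meeting $K$ only in its first stage.}
\end{step}

Push every double point of $\Delta$ down to the $n$th stage of~$K$. Then, for $s=n,n-1,\dots,2$ in turn, push every interior intersection of $\Delta$ with stage $s$ down to stage $s-1$. These moves take place near $K\cup\Delta$, so they miss $A^c$. They leave the collars and the Euler numbers of the discs unchanged.

\begin{step}
\emph{Remove the remaining intersections, and construct $H_{n+1}$.}
\end{step}

Apply Lemma~\ref{lem:spheres} to $L=K\cup\Delta$, with the $U_i$ missing $H_n$, and with $r$ at least the number of remaining intersections. Remove each intersection by tubing $\Delta$ into a sphere of its own, along disjoint arcs in the first stage. The new discs are pairwise disjoint, miss $A^c$, and meet $K$ only along their boundaries. Their double points are exactly those of the spheres used. As in Step~1, each disc is therefore $\pi_1$-null in $N$ and has self-intersection number zero.

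Shrink $H_n$ towards $K$ until it meets the new discs only in the standard annuli, and add thin neighbourhoods of the rest of the discs. This gives disjoint towers of height $n+1$. An ambient isotopy supported near $H_n$, and hence away from $A^c$, restores their first $n$ stages to~$H_n$. The result is $H_{n+1}$, and it satisfies~$(*)$.

\begin{step}
\emph{Obtain the flat discs.}
\end{step}

The union of the $H_n$ gives the required Casson handles. By Theorem~\ref{thm:freedman}, $N$ contains disjoint topological 2-handles attached along the framed curves~$b_i$. So $M$ contains a topologically embedded copy of the smooth manifold obtained from $\Sigma\times D^2$ by attaching 2-handles along the~$b_i$. In that manifold, surger $\Sigma$ along the $\beta_i$ using the cores of the handles. The result is a union of disjoint embedded discs. They are homologous to the components of $\Sigma$, and so are framed. Their images in $M$ slice~$\partial\Sigma$.
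\end{proof}

\section{Casson towers of height four and three}\label{sec:towers}

It remains to find a separated system in a Casson tower. The surface in the next lemma is Ray's \cite[Proposition~3.1]{Ray}, and we include a proof of the properties we need. The curves $a_i$ and $b_i$ are defined as in Section~\ref{sec:handles}.

\begin{lemma}\label{lem:ray}
Let $P$ be a plumbed handle with tips $c_1,\dots,c_g$. Its attaching circle bounds an embedded framed surface $\Sigma(P)$ of genus $g$ in $P$, with a symplectic basis, whose exterior contains pairwise disjoint annuli $X_i$ and $Y_i$ as follows. The annulus $X_i$ is embedded and joins $a_i$ to~$c_i$. The annulus $Y_i$ is immersed and joins $b_i$ to a parallel copy $c_i'$ of~$c_i$. Moreover $X_i\cdot X_i=Y_i\cdot Y_i=0$.
\end{lemma}

\begin{proof}
The case $g=0$ is trivial, and the cases $g>1$ follow from $g=1$ by boundary connected sum. So let $d$ be the only dotted circle, and let $V\subset S^3$ be its solid torus exterior. Then $P=V\times[0,1]$, with $C\subset V\times\{0\}$, and the tip is a zero-framed meridian of $d$ in $V\times\{1\}$.

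The round disc bounded by $C$ meets $d$ twice. Tube it along one of the two arcs of $d$ to obtain a genus one Seifert surface $F\subset V$, and put
\[
\Sigma(P)=(C\times[0,\tfrac12])\cup(F\times\{\tfrac12\}).
\]
This surface is framed, because $F$ induces the zero framing on~$C$.

Let $\alpha$ be a meridian of the tube. To define $\beta$, close up the two arcs of $d$ by parallel segments lying just on the side of the disc opposite the tube. Because of the clasp, this gives a Hopf link $d_1\cup d_2$, where the tube follows~$d_1$. Let $\beta\subset F$ be the zero-linking longitude of $d_1$ which runs once along the tube and returns through the disc. Then $\alpha,\beta$ is a symplectic basis, $F$ induces the zero framing on both curves, and $\lk(\beta,d)=\lk(\beta,d_2)=\pm1$.

Push $\alpha$ off $F$ towards the inside of the tube, and push $\beta$ off on the other side. These push-offs are $a$ and~$b$. The curve $a$ is a meridian of $d$, and bounds a small disc missing $b$, so $\lk(a,b)=0$. Now $V\sm a$ is homotopy equivalent to a torus, and loops in it are classified by their linking numbers with $d$ and~$a$. Hence $b$ is homotopic in $V\sm a$ to a zero-framed parallel of $a$, suitably oriented. Let $X=a\times[\frac12,1]$, and let $Y$ be the trace in $V\times[\frac12,1]$ of a generic such homotopy. Both annuli lie in $S^3\times[\frac12,1]$ and have zero-framed ends, so both have self-intersection number zero.
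\end{proof}

For a tower $T$, we write $\Sigma(T)$ for this surface in its first stage.

\begin{lemma}\label{lem:system}
Let $T$ be a Casson tower of height~$3$, and let $Q_i$ be the tower of height~$2$ attached to the $i$th tip $c_i$ of the first stage. The exterior of $\Sigma(T)$ in $T$ contains a separated system with $A_i^c\subset X_i\cup Q_i$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:ray} to the bottom plumbed handle $P$ of~$Q_i$. Extend each of its annuli radially to $\Sigma(P)$ at one end. At the other end add the core of the next plumbed handle, or a parallel copy of that core. The resulting discs have self-intersection number zero, and their interiors miss $\Sigma(P)$. After adding local kinks, they make $\Sigma(P)$ into a framed capped surface in $Q_i$ bounded by~$c_i$.

By Lemma~\ref{lem:copies}, applied with one parallel copy, $Q_i$ contains a framed capped surface bounded by $c_i$ and, disjoint from it, a disc of self-intersection number zero bounded by~$c_i'$. Add the first stage annulus $X_i$ to the former to obtain $A_i^c$. Add $Y_i$ and local kinks to the latter to obtain~$B_i$.
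\end{proof}

\subsection{Casson towers of height four}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The first three stages of $T$ form an ordinary Casson tower, to which we apply Lemma~\ref{lem:system}. Let $N$ be the exterior of $\Sigma(T)$ in all of~$T$. The group $\pi_1(Q_i)$ is generated by tips of the third stage. These bound the cores of the fourth stage, which miss the first stage even when $T$ is distorted. So $X_i\cup Q_i$ is $\pi_1$-null in $N$, and hence so is~$A_i^c$. Theorem~\ref{thm:criterion} shows that $C(T)=\partial\Sigma(T)$ is slice in~$T$.
\end{proof}

\subsection{Casson towers of height three}\label{sec:three}

A \emph{framed capped grope} of height~1 is a framed capped surface. One of height $n+1$ is defined in the same way, with framed capped gropes of height $n$ in place of the caps; intersections are allowed only among the topmost caps. As in \cite{FT,CP}, a group $\pi$ is \emph{good} if the following holds for every framed capped grope $G$ of height~2 and every homomorphism $\pi_1(G)\to\pi$: a regular neighbourhood of $G$ contains a framed disc, with the same framed boundary, whose double point loops map to the identity.

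\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $N$ be the exterior of $\Sigma$ in $M$, and let $N_k=N\cap T_k$. Lemma~\ref{lem:system} gives a separated system $(A^c,B)$ in each~$N_k$. We first construct disjoint framed capped gropes of height~3 in $N_k\sm A^c$, bounded by the $b_i$, whose caps are pairwise disjoint.

Omit the contractions in the proof of Lemma~\ref{lem:spheres}, and use the parallel bodies themselves. In place of the spheres we obtain disjoint \emph{embedded} closed surfaces in $N_k\sm A^c$ satisfying (1) and~(2). Their symplectic basis curves bound parallel caps, and so are null-homotopic in~$N_k$. Step~1, performed with these surfaces, gives a first stage of disjoint embedded framed surfaces whose basis curves are null-homotopic in~$N_k$.

Steps~2--4 now add a further stage with the same properties. The basis curves take the place of the double point loops, and normal collars on them, in opposite directions for dual curves, take the place of the standard annuli. Euler numbers are measured by push-offs in the surface, and no thickening is needed. Lemma~\ref{lem:avoid} supplies the discs in Step~2, so we do not need $A^c$ to be $\pi_1$-null. Build three surface stages in this way. Then perform Steps~2--4 once more, using spheres, and add local kinks. This gives the pairwise disjoint framed caps.

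Above the bottom stage of these gropes lie capped gropes of height~2, which are pairwise disjoint away from their attaching curves. Each lies in some $N_k$, so its fundamental group maps into a good subgroup of $\pi_1(N)$. Replace each of them by a nearby framed disc whose double point loops are null-homotopic in~$N$. The $b_i$ now bound disjoint framed capped surfaces which miss~$A^c$. These are $\pi_1$-null in $N$, since distinct caps are disjoint and so the double point loops generate. Finally, contract the $A_i^c$ and add local kinks, to obtain framed discs bounded by the~$a_i$. This is a separated system with the roles of $\alpha_i$ and $\beta_i$ exchanged, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\end{document}
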